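\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\tO}{\tilde O}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\MIS}{\textsf{Independent Set}}
\newcommand{\VC}{\textsf{Vertex Cover}}
\newcommand{\COL}{\textsf{Coloring}}

\title{Conditioning instead of Branching: Exponential-time Approximation in Graphs, Hypergraphs and Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solving $r$ blocks of vertices separately gives an $r$-approximation for maximum independent set in time $O^*(2^{n/r})$. Bansal, Chalermsook, Laekhanukit, Nanongkai and Nederlof divided this exponent by about $\log^2 r$. They asked whether this can be done deterministically, and whether anything can be saved when $n$ is replaced by the treewidth. We answer both questions with savings that exceed every power of $\log r$, and we obtain such savings for hypergraphs too. We give:
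\begin{enumerate}
\item Deterministic $r$-approximations for independent set and chromatic number in time $O^*(2^{\tO(1+n/(r4^{\sqrt{\log r}}))})$.
\item Randomized $r$-approximations for both problems in hypergraphs with edges of size at most $d$, in time $O^*(2^{\tO(1+n/(r2^{c_d\sqrt{\log r}}))})$, for every fixed $d$.
\item A deterministic $r$-approximation for independent set in time $O^*(2^{\tO(1+\tw/(r2^{\sqrt{\log r}}))})$, given a tree decomposition of width $\tw$.
\item A $(2+\eps)$-approximation for independent set and a $(1+\eps)$-approximation for vertex cover in time $O^*(2^{\gamma\cdot\tw})$ for all $\eps,\gamma>0$, using the recently announced subexponential algorithms for 3-SAT.
\end{enumerate}
Here $\tO$ hides powers of $\log r$, and $O^*$ hides polynomials in the input size. Our main tool is the sum of the $p$-th powers of the marginals of a Lasserre solution. We show that conditioning makes this potential grow quickly unless a large independent set can be read off.
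\end{abstract}

\section{Introduction}

\MIS{} and \COL{} are hard to approximate in polynomial time even within very large factors. Exponential-time approximation asks how much time a given ratio $r$ costs. The baseline for \MIS{} is the \emph{partition argument}: split the $n$ vertices into $r$ equal blocks, solve each block exactly, and keep the best solution. This takes time $O^*(2^{n/r})$; see~\cite{BEP11}. The argument applies unchanged to hypergraphs. Czumaj et al.~\cite{CHLN05} adapted it to tree decompositions and obtained time $O^*(2^{\tw/r})$.

Reductions of almost linear size indicate that the exponent $n/r$ cannot be lowered polynomially~\cite{CLN13}. It is not optimal, however. Bansal et al.~\cite{BCLNN} combined randomized branching with an approximation algorithm for bounded-degree graphs, and saved a factor of roughly $\log^2 r$ in the exponent for \MIS{} and $\log r$ for \COL. They asked for a deterministic version, and for a saving of $\log r$ in the treewidth bound. Their saving is inherited from the ratio of about $\Delta/\log^2\Delta$ for graphs of degree $\Delta$.

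The setting changed in 2026, when algorithms solving $k$-SAT in time $2^{O(n\log\log n/\sqrt{\log n})}$ were announced; see~\cite{MIT26}. They refute the Exponential Time Hypothesis, and by~\cite{IPZ01} they solve \MIS{} exactly in time $2^{o(n)}$. Their saving is polylogarithmic in $n$ and does not grow with $r$. Nor does it directly help a dynamic program over a tree decomposition.

This paper shows that much larger savings are available, and that they are not special to graphs or to the parameter $n$.

\subsection*{Our Results.}

Throughout, $r\ge2$, logarithms are to base $2$, and $\tO$ hides powers of $\log r$. We begin with graphs.

\begin{theorem}\label{thm:graph}
A deterministic algorithm finds an independent set of size at least $\alpha(G)/r$ in any $n$-vertex graph $G$, in time $O^*\big(2^{\tO(1+n/(r4^{\sqrt{\log r}}))}\big)$.
\end{theorem}

A branching algorithm profits from putting a vertex into the solution because the neighbors disappear. We instead condition a solution of the Lasserre hierarchy, and profit because \emph{other vertices become more likely}. Let $x_v$ be the probability of $v$, and consider $\Phi=\sum_v x_v^p$. Adjacent vertices are negatively correlated. Since covariance matrices are positive semidefinite, these negative correlations force positive ones, which the $p$-th power amplifies. If edges have density $1/s$, one conditioning multiplies $\Phi$ by $1+\Omega(2^p/s)$. If they have smaller density, there is an independent set of size about $s$. So an independent set of size $s$ costs only about $s/2^p$ conditionings.

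The same saving, with a smaller constant, holds for constraints of any bounded arity.

\begin{theorem}\label{thm:hyper}
For every $d\ge2$ there is a constant $c_d>0$ and a randomized algorithm with the following guarantee. Given an $n$-vertex hypergraph $H$ with edges of size at most $d$, it finds an independent set of size at least $\alpha(H)/r$ with probability at least $1/2$, in time $O^*\big(2^{\tO(1+n/(r2^{c_d\sqrt{\log r}}))}\big)$.
\end{theorem}

To our knowledge, nothing better than the partition argument was known for $d\ge3$. The theorem covers the maximum induced subgraph problem for every property defined by finitely many forbidden induced subgraphs. At the far end of the trade-off it gives ratio $n/2^{\Omega(\sqrt{\log n})}$ for hypergraphs in quasi-polynomial time. For comparison, the ratio in polynomial time is $O(n/\log n)$~\cite{Hal00}.

A hyperedge need not create any correlation between pairs, so the proof needs a further idea. We condition on a random part of the very sample that we intend to output. In each hyperedge inside the sample we locate a minimal set of vertices that is far from stochastically independent. With noticeable probability, the conditioning puts all but two of these vertices into the solution. The remaining two are then correlated and have kept their weight.

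The reduction used in~\cite{BCLNN} carries both results over to coloring.

\begin{theorem}\label{thm:col}
The chromatic number can be $r$-approximated, and a corresponding coloring found, within the time bound of Theorem~\ref{thm:graph} for graphs (deterministically) and within that of Theorem~\ref{thm:hyper} for hypergraphs (with probability at least $1/2$).
\end{theorem}

\paragraph{Connections to treewidth.}
As in~\cite{CHLN05}, a tree decomposition of width $\tw$ is part of the input. The next theorem answers the treewidth question of~\cite{BCLNN}.

\begin{theorem}\label{thm:tw}
There is a deterministic $r$-approximation for \MIS{} that runs in time $O^*\big(2^{\tO(1+\tw/(r2^{\sqrt{\log r}}))}\big)$.
\end{theorem}

The announced SAT algorithms give more: one fixed ratio is achievable in time subexponential in the treewidth. We state this as an implication, whose hypothesis is supplied by those algorithms. No other theorem of this paper uses them.

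\begin{theorem}\label{thm:twconst}
Suppose that $n$-variable 3-SAT can be solved in time $O^*(2^{\gamma n})$ for every $\gamma>0$. Then, for all $\eps,\gamma>0$, there are a $(2+\eps)$-approximation for \MIS{} and a $(1+\eps)$-approximation for \VC{} that run in time $O^*(2^{\gamma\cdot\tw})$. The degree of the hidden polynomial does not depend on $\eps$ or $\gamma$.
\end{theorem}

\paragraph{Further related results.}
The step from negative to positive deviations is the \emph{unbalancing} argument of Kelley and Meka~\cite{KM23}; see~\cite{KLM24} for matrices. The idea of bringing additive combinatorics to the approximation of independent sets in graphs is due to Lovett~\cite{Lov26}. For $r\approx n/4^{\sqrt{\log n}}$, Theorem~\ref{thm:graph} is a quasi-polynomial algorithm for graphs, and we do not claim that endpoint as new. Our contribution is the exponential-time trade-off and the results on hypergraphs and treewidth.

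Rounding by conditioning goes back to~\cite{BRS11,RT12}. Chlamt\'a\v{c} and Singh~\cite{CS08} used the Lasserre hierarchy to find independent sets of size $n^{\Omega(1/k^2)}$ in $3$-uniform hypergraphs with $\alpha\ge n/k$. Chalermsook et al.~\cite{CFHKNO} transfer polynomial-time ratios from the parameter $n$ to the treewidth, and Theorem~\ref{thm:tw} is an exponential-time counterpart of their reduction.

We do not prove matching lower bounds. Known results do limit the saving when $r$ is close to $n$. It cannot reach $2^{(\log r)^{3/4+\gamma}}$ unless NP has randomized quasi-polynomial algorithms~\cite{KP06}, and the Lasserre hierarchy cannot save more than $2^{O(\sqrt{\log r\log\log r})}$~\cite{Tul09}. When $r$ is small compared with $n$, for instance constant, the announced exact algorithms are faster than Theorems~\ref{thm:graph} and~\ref{thm:hyper}.

\section{Preliminaries}\label{sec:prelim}

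A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. A \emph{coloring} is a partition into independent sets, and $\chi(H)$ is the least number of parts. We assume that every edge has at least two vertices. A \emph{vertex cover} is the complement of an independent set. All problems are unweighted, and constants may depend on the bound $d$ on the edge size.

Write $B(n,m)=\sum_{i\le m}\binom ni$, and note that $B(n,Cm)\le B(n,m)^C$ for positive integers $C$. We use the estimate
\begin{equation}\label{eq:binom}
B(n,m)=2^{\tO(1+n/(rf))}\qquad\text{if }1\le f\le r^2\text{ and }m=\tO(1+n/(rf)).
\end{equation}
To see it, increase $m$ so that $m\ge n/r^3$. Then use $B(n,m)\le(en/m)^m$ if $m\le n$, and $B(n,m)\le 2^m$ otherwise.

\paragraph{Pseudo-distributions.}
Introduce a variable $X_v$ with $X_v^2=X_v$ for each vertex, and let $X_S=\prod_{v\in S}X_v$. A \emph{pseudo-distribution of level $\ell$}~\cite{Las01} is a linear functional $\pE$ on polynomials of degree at most $2\ell$ such that $\pE 1=1$, $\pE f^2\ge0$ whenever $\deg f\le\ell$, and $\pE X_S=0$ whenever $S$ contains an edge.

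In time $B(n,\ell)^{O(1)}$ one can compute a rational pseudo-distribution with $\sum_v\pE X_v\ge\alpha(H)/2$. Indeed, in the coordinates $\pE X_S$ with $S$ independent and nonempty, the feasible region is bounded. The uniform distribution on independent sets of size at most $2\ell$ is an interior point, because its moment matrix on independent sets of size at most $\ell$ is positive definite. Hence the ellipsoid method returns an exactly feasible point of nearly optimal value~\cite{GLS88}.

Let $\sigma$ assign values to a set $T$ of at most $\ell$ variables, and let $1_\sigma$ be its indicator polynomial. Since $1_\sigma^2=1_\sigma$, the numbers $\pE1_\sigma$ form a probability distribution on $\{0,1\}^T$. If $\pE1_\sigma>0$, we call $\sigma$ a \emph{state}. Then $\pE_\sigma f=\pE[1_\sigma f]/\pE1_\sigma$ is a pseudo-distribution of level $\ell-|T|$. We write $x^\sigma_S=\pE_\sigma X_S$ and $x^\sigma_v=x^\sigma_{\{v\}}$. We write $\sigma+S$ for $\sigma$ extended by setting the variables of $S$ to $1$. On the vertices with $x^\sigma_v>0$, define
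\[
K^\sigma(u,v)=\frac{x^\sigma_{\{u,v\}}}{x^\sigma_ux^\sigma_v}-1 .
\]
This matrix is a rescaled covariance matrix, so it is positive semidefinite. It satisfies $x^{\sigma+u}_v=x^\sigma_v\,(1+K^\sigma(u,v))$.

\paragraph{The potential.}
For an integer $p\ge2$, put
\[
\Phi(\sigma)=\sum_v(x^\sigma_v)^p,\qquad
\omega^\sigma_v=\frac{(x^\sigma_v)^p}{\Phi(\sigma)},\qquad
\psi(z)=(1+z)^p-1-pz .
\]
Thus $\omega^\sigma$ is a distribution on vertices, and $\psi\ge0$ on $[-1,\infty)$. Always $\Phi(\sigma)\le n$. If the marginals sum to at least $n/k$, then $\Phi\ge nk^{-p}$ by convexity. We use unbalancing in the following form.

\begin{lemma}[after \cite{KM23}]\label{lem:unbal}
Let $K$ be positive semidefinite, let $\nu$ be a nonnegative vector, and let $0<\gamma\le1$. Then
\[
\sum_{u,v}\nu_u\nu_v\,\psi(K(u,v))\ \ge\ \Big(\tfrac12(1+\gamma)^p-1\Big)\sum_{|K(u,v)|\ge\gamma}\nu_u\nu_v .
\]
\end{lemma}
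\begin{proof}
We have $\psi(z)=\sum_{j\ge2}\binom pjz^j$. Entrywise powers of $K$ are positive semidefinite by the Schur product theorem. So each odd $j$ contributes a nonnegative total and can be dropped. The even terms are nonnegative for every pair. For a pair with $|K(u,v)|\ge\gamma$, they add up to at least $\frac12((1+\gamma)^p+(1-\gamma)^p)-1$.
\end{proof}

\section{Faster Approximation via Conditioning and Unbalancing}

\subsection{Maximum Independent Set}

Theorem~\ref{thm:graph} is derived from the following lemma.

\begin{lemma}\label{lem:graph}
Let $\alpha(G)\ge2n/k$ with $k\ge2$. Let $p\ge2$ be an integer, and let $s\ge1$ satisfy $2sk^p\le n$. Put $t=\lceil p\log k\cdot(1+8s/2^p)\rceil$. An independent set of size at least $s$ can be found deterministically in time $B(n,t)^{O(1)}$.
\end{lemma}
\begin{proof}
We analyze the following procedure.
\begin{framed}
\noindent$\mathtt{IS}(G,k,p,s)$
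\begin{enumerate}
\item Compute a pseudo-distribution of level $t+3$ whose marginals sum to at least $n/k$. Let $\sigma$ be the empty state.
\item While $\Pr_{u,v\sim\omega^\sigma}[uv\in E]>1/(2s)$, replace $\sigma$ by the state $\sigma+u$ of largest potential.
\item Let $\omega=\omega^\sigma$. While the support of $\omega$ contains an edge $uv$, move all mass of one endpoint to the other, in a direction that does not increase $Q(\omega)=\Pr_{a,b\sim\omega}[a=b\text{ or }ab\in E]$.
\item Return the support of $\omega$.
\end{enumerate}
\end{framed}
We first bound the number of iterations of Line~2. If $uv\in E$, then $K^\sigma(u,v)=-1$. Draw $u$ and $v$ independently from $\omega^\sigma$. Then $\E K^\sigma(u,v)\ge0$, and Lemma~\ref{lem:unbal} with $\gamma=1$ gives
\[
\frac{\E_u\Phi(\sigma+u)}{\Phi(\sigma)}=\E_{u,v}\big(1+K^\sigma(u,v)\big)^p
\ge1+(2^{p-1}-1)\Pr[uv\in E].
\]
So every iteration multiplies $\Phi$ by at least $1+2^p/(8s)$. The potential stays between $nk^{-p}$ and $n$, and $\log(1+z)\ge\min\{1,z\}$ for $z\ge0$. Hence there are at most $t$ iterations. The chosen level suffices, and the running time follows.

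Next we bound the size of the output. When Line~2 ends, $\omega_v\le1/\Phi(\sigma)\le k^p/n\le1/(2s)$ for every $v$. Therefore $Q(\omega)\le1/s$. Line~3 is the shifting argument of Motzkin and Straus~\cite{MS65}. When mass moves between two adjacent vertices, $Q$ is an affine function of the amount moved, so a suitable direction exists. The final support $I$ is independent, and $1/|I|\le Q(\omega)\le1/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
If $r$ is bounded by a constant, exhaustive search suffices, so let $r$ be large. Put $\lambda=\sqrt{\log r}$. We try every value $a\in\{1,\dots,n\}$ for $\alpha(G)$ and keep the best result. A guess is abandoned if Line~1 fails. Let $k=2n/a$ and $s=a/r=2n/(kr)$.

If $s\le1$ or $k\ge4^\lambda$, we enumerate all sets of size $\lceil s\rceil\le1+2n/(r4^\lambda)$. Otherwise let $p=1+\lfloor\log(r/4)/\log k\rfloor$. Then $p\ge2$, $p\log k\le2\log r$, and $2sk^p=4nk^{p-1}/r\le n$. By the AM--GM inequality,
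\[
\frac s{2^p}\le\frac{2n}r\,2^{-\log k-\log(r/4)/\log k}\le\frac{2n}r\,4^{-\sqrt{\log(r/4)}}=O\Big(\frac n{r4^\lambda}\Big).
\]
So Lemma~\ref{lem:graph} applies with $t=\tO(1+n/(r4^\lambda))$. In both cases \eqref{eq:binom} gives the time bound.
\end{proof}

\subsection{Independent Set in Hypergraphs}

Fix $d\ge2$ and put $\beta=10^{-d}$. The counterpart of Lemma~\ref{lem:graph} is as follows.

\begin{lemma}\label{lem:hyper}
Let $H$ have edges of size at most $d$, and let $\alpha(H)\ge2n/k$ with $k\ge2$. Let $p\ge100d/\beta$ and $s\ge1$ be integers with $2sk^p\le n$. Put
\[
t=4d+\big\lceil1024\,ks\,e^{-3\beta p/d}\big\rceil .
\]
In time $B(n,\lceil tp\log k\rceil)^{O(1)}$, one can find an independent set that has size at least $s/4$ with probability at least $1/3$.
\end{lemma}
\begin{proof}
If $s<16dt$, we enumerate all sets of size $s$. One of them is independent, since $s\le\alpha(H)$. From now on $t\le s/(16d)$.
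\begin{framed}
\noindent$\mathtt{HIS}(H,k,p,s)$
\begin{enumerate}
\item Compute a pseudo-distribution of level $\lceil tp\log k\rceil+t+d+2$ whose marginals sum to at least $n/k$. Start in the empty state.
\item While some extension of the current state by at most $t$ variables more than doubles $\Phi$, move to that extension.
\item Draw $W=(v_1,\dots,v_s)$ independently from the distribution $\omega$ of the final state.
\item Call $A\subseteq[s]$ a \emph{hit} if the vertices $v_a$, $a\in A$, are distinct and form an edge. By a fixed rule, choose a maximal family $M$ of pairwise disjoint hits.
\item Return the set of all $v_a$ such that $a$ lies in no member of $M$.
\end{enumerate}
\end{framed}
Line~2 makes at most $p\log k$ moves, which gives the running time. We now regard its final state as the empty one, and write $x_v$, $\omega$ and $\Phi$ for its data. The remaining level is at least $t+d+2$, and
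\begin{equation}\label{eq:opt}
\Phi\ge nk^{-p},\qquad\Phi(\sigma)\le2\Phi\quad\text{for every state $\sigma$ on at most $t$ variables.}
\end{equation}

The output is independent because $M$ is maximal. Since $\omega_v\le1/(2s)$, the expected number of indices that repeat an earlier vertex is at most $s/4$. We will show that
\begin{equation}\label{eq:goal}
\E|M|\le s/(4d).
\end{equation}
The output then has expected size at least $s/2$. As its size is at most $s$, the lemma follows.

To prove \eqref{eq:goal}, consider the following experiment for $0\le i\le t$. Choose a uniformly random $i$-element set $T\subseteq[s]$, independently of $W$. Draw values for the variables $v_a$, $a\in T$, from the pseudo-distribution, and call the resulting state $\sigma_i$. We use two properties.
\begin{itemize}
\item Given $T$, the vertices indexed by $T$, and $\sigma_i$, the other entries of $W$ are independent samples from $\omega$.
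\item The law of $\sigma_{i+1}$ is obtained from that of $\sigma_i$ by drawing $u\sim\omega$ and revealing $X_u$. Revealing a variable preserves every marginal in expectation.
\end{itemize}
For $b>0$, call $v$ \emph{$b$-intact} in $\sigma$ if $x_v\ge1/(2k)$ and $x^\sigma_v\ge e^{-b}x_v$. Call a pair $(u,v)$ \emph{$b$-linked} in $\sigma$ if both vertices are $3b$-intact and $|K^\sigma(u,v)|\ge e^{6b}-1$. Put $b_j=10^{j-1}\beta$. Call a pair \emph{linked} if it is $b_j$-linked for some $1\le j\le d-1$. These values $b_j$ lie in $[\beta,1/100]$.

\paragraph{Step 1: Most vertices stay intact.}
Let $v\sim\omega$ be independent of $\sigma_i$, and let $R=x^{\sigma_i}_v/x_v$. By \eqref{eq:opt}, $\Pr[x_v<1/(2k)]\le n(2k)^{-p}/\Phi\le2^{-p}$. Since $\E R=1$, we also have
\[
\E\,\psi(R-1)=\E\,\Phi(\sigma_i)/\Phi-1\le1 .
\]
If $R<e^{-\beta}$, then $\psi(R-1)\ge p(1-R)-1\ge p\beta/2-1\ge49d$. Markov's inequality gives
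\begin{equation}\label{eq:intact}
\Pr[v\text{ is not $\beta$-intact in }\sigma_i]\le2^{-p}+\frac1{49d}\le\frac1{16d}.
\end{equation}

\paragraph{Step 2: Linked pairs are rare.}
Fix $b\in\{b_1,\dots,b_{d-1}\}$. Let $c_b(\sigma)$ be the probability that two independent samples from $\omega$ are $b$-linked in $\sigma$. In state $\sigma$, draw $u\sim\omega$ and reveal $X_u$. If $x'_v$ is the new marginal of $v$, the expected increase of the potential is
\[
\sum_{v:\,x^\sigma_v>0}(x^\sigma_v)^p\;\E\,\psi\big(x'_v/x^\sigma_v-1\big).
\]
All terms are nonnegative. Keep only the $3b$-intact vertices $u$ and $v$, and only the outcome $X_u=1$. This outcome has probability $x^\sigma_u\ge1/(4k)$, and $(x^\sigma_v)^p\ge e^{-3bp}\Phi\,\omega_v$. So the expected increase is at least
\[
\frac{e^{-3bp}\Phi}{4k}\sum_{u,v\ 3b\text{-intact}}\omega_u\omega_v\,\psi(K^\sigma(u,v))
\ \ge\ \frac{e^{-3bp}\Phi}{4k}\Big(\frac{e^{6bp}}2-1\Big)c_b(\sigma)
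\ \ge\ \frac{e^{3\beta p}\Phi}{16k}\,c_b(\sigma).
\]
The first inequality is Lemma~\ref{lem:unbal}, with $\nu$ the restriction of $\omega$ to the $3b$-intact vertices. By \eqref{eq:opt}, the expected increase over $t$ steps is at most $\Phi$. Hence $\sum_{i<t}\E\,c_b(\sigma_i)\le16ke^{-3\beta p}$.

Let $N_i$ be the expected number of unordered pairs of indices outside $T$ whose vertices are linked in $\sigma_i$. Summing over the $d-1$ values of $b$ gives
\begin{equation}\label{eq:upper}
\sum_{i<t}N_i\le8dk\,s^2e^{-3\beta p}.
\end{equation}

\paragraph{Step 3: A hit produces a linked pair.}
Let $\sigma$ be a state on at most $t$ variables, and let $F$ be an edge all of whose vertices are $\beta$-intact in $\sigma$. We claim that there are $Z\subseteq F$ and distinct $u,v\in F\setminus Z$ such that
\begin{equation}\label{eq:witness}
x^\sigma_Z\ge(4k)^{-(d-2)}\qquad\text{and}\qquad(u,v)\text{ is linked in }\sigma+Z .
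\end{equation}
For $S\subseteq F$ let $\Lambda(S)=x^\sigma_S/\prod_{y\in S}x^\sigma_y$. Call $S$ \emph{balanced} if $|\ln\Lambda(S)|\le b_{|S|}$. Sets of size at most one are balanced. The set $F$ is not, because $\Lambda(F)=0$.

Take a minimal unbalanced set and write it as a disjoint union $S=Z\cup\{u,v\}$. Put $b=b_{|S|-1}$. Then $|\ln\Lambda|\le b$ on each of $Z$, $Z\cup\{u\}$ and $Z\cup\{v\}$, whereas $|\ln\Lambda(S)|>10b$. We check three things.
\begin{itemize}
\item If $Z\ne\emptyset$, then $x^\sigma_Z\ge e^{-b}(e^{-\beta}/(2k))^{|Z|}\ge(4k)^{-|Z|}$. If $Z=\emptyset$, then $x^\sigma_Z=1$.
\item We have $x^{\sigma+Z}_u=x^\sigma_u\,\Lambda(Z\cup\{u\})/\Lambda(Z)\ge e^{-2b-\beta}x_u\ge e^{-3b}x_u$, and likewise for $v$.
\item The quantity
\[
1+K^{\sigma+Z}(u,v)=\frac{\Lambda(S)\,\Lambda(Z)}{\Lambda(Z\cup\{u\})\,\Lambda(Z\cup\{v\})}
\]
lies outside $[e^{-7b},e^{7b}]$. Since $1-e^{-7b}\ge e^{6b}-1$ for $b\le1/100$, we get $|K^{\sigma+Z}(u,v)|\ge e^{6b}-1$.
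\end{itemize}
This proves \eqref{eq:witness}.

\paragraph{Combining the steps.}
Suppose that $\E|M|>s/(4d)$. There are at least $t/4$ integers $i$ with $t/2\le i\le t-d$. Run the experiment with such an $i$, and call $A\in M$ \emph{good} if it avoids $T$ and all its vertices are $\beta$-intact. At most $t$ members of $M$ meet $T$, since they are disjoint. By \eqref{eq:intact}, the expected number of good members is at least
\[
\frac s{4d}-t-\frac s{16d}\ \ge\ \frac s{8d}.
\]

Fix $W$ and $A\in M$. To each outcome $(T,\sigma)$ in which $A$ is good, associate the outcome $(T\cup Z,\sigma+Z)$ of the experiment of size $i+|Z|<t$. Here $Z$ comes from \eqref{eq:witness} and is viewed as a subset of $A$. This map is injective, even across different $i$, because deleting the indices in $A$ recovers $(T,\sigma)$. In the new outcome, $A$ contains a linked pair outside $T\cup Z$. The probability of the new outcome is that of the old one multiplied by
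\[
\frac{\binom si}{\binom s{i+|Z|}}\;x^\sigma_Z\ \ge\ \Big(\frac t{2s}\Big)^{|Z|}(4k)^{-(d-2)}\ \ge\ \Big(\frac t{8ks}\Big)^{d-2}.
\]
Different members of $M$ give different pairs of indices. Therefore
\[
\sum_{i<t}N_i\ \ge\ \frac t4\cdot\frac s{8d}\cdot\Big(\frac t{8ks}\Big)^{d-2}.
\]
Together with \eqref{eq:upper}, this gives $(t/(8ks))^{d-1}\le32d^2e^{-3\beta p}$. As $32d^2\le128^{d-1}$, we get $t\le1024\,ks\,e^{-3\beta p/d}$. This contradicts the choice of $t$ and proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $c=c_d=\sqrt{\beta/d}$ and $\lambda=\sqrt{\log r}$. We may assume that $r$ is large in terms of $d$. As before, guess $a=\alpha(H)$ and let $k=2n/a$. If $a\le r$ or $k\ge2^{c\lambda}$, enumerate all sets of size $\lceil a/r\rceil\le1+2n/(r2^{c\lambda})$.

Otherwise take $s=\lceil4a/r\rceil\le10n/(kr)$ and $p=\lfloor\lambda/c\rfloor\ge100d/\beta$. Then $k^{p-1}\le r2^{-c\lambda}\le r/20$, so $2sk^p\le n$. Also $p\log k\le\log r$. Since $ks\le10n/r$ and $3\beta p/d\ge3c\lambda-3$, Lemma~\ref{lem:hyper} applies with $t=O(1+n/(r2^{c\lambda}))$. Two independent runs succeed with probability at least $1/2$, and \eqref{eq:binom} bounds the time.
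\end{proof}

Lemma~\ref{lem:hyper} also applies directly when $d$ and $k$ are fixed and $n$ is large. Take $p=\lfloor\log n/(2\log k)\rfloor$ and $s=\lfloor e^{3\beta p/d}\rfloor$. Then $t=O(k)$, and we find an independent set of size $n^{\Omega(1/\log k)}$ in quasi-polynomial time.

\subsection{Graph and Hypergraph Coloring}

We use the reduction of~\cite{BCLNN} with a smaller remainder.

\begin{proof}[Proof of Theorem~\ref{thm:col}]
For bounded $r$, use the exact $O^*(2^n)$ algorithm of~\cite{BHK09}, which also applies to hypergraphs. For large $r$, let $\rho=(r-2)/(2\ln r)$. While more than $n/r^2$ vertices are uncolored, compute a $\rho$-approximate independent set among them and give it a new color. Color the remainder optimally with the algorithm of~\cite{BHK09} and fresh colors. For hypergraphs, repeat each call $O(\log n)$ times, so that all calls succeed with probability at least $1/2$.

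Each round colors at least a $1/(\rho\chi)$ fraction of the uncolored vertices. So there are at most $2\rho\chi\ln r+1$ rounds, and at most $(r-2)\chi+1+\chi\le r\chi$ colors are used. We have $r/\rho=O(\log r)$ and $\sqrt{\log\rho}\ge\sqrt{\log r}-O(1)$, so the rounds fit in the stated time. The last phase takes time $O^*(2^{n/r^2})$, which fits as well.
\end{proof}

\section{Treewidth and Exponential-time Approximation}

Let $w=\tw+1$ bound the bag size. Root the decomposition, and call the highest node whose bag contains $v$ the \emph{top} of $v$. After a standard polynomial-time transformation, each node has at most two children and is the top of at most one vertex. For a node $z$, let $B_z$ be its bag, and let $V_z$ be the set of vertices whose top is in the subtree of $z$. Every neighbor of $V_z$ lies in $V_z\cup B_z$.

Both proofs separate two situations. If a bag contains a large independent set, we use an algorithm for graphs on $O(w)$ vertices. If no bag does, the dynamic program has few states. The next lemma handles the second case, using the coloring idea of~\cite{CHLN05}.

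\begin{lemma}\label{lem:dp}
Let $X\subseteq V$, and let $h\ge1$ be an integer. In time $O^*(B(w,h)^{O(1)})$ one can find an independent set $J\subseteq X$ with the following property. If $m>0$ and $\alpha(G[X\cap B_z])\le m$ for all $z$, then $|J|\ge\min\{1,h/m\}\,\alpha(G[X])$.
\end{lemma}
\begin{proof}
Run the usual dynamic program with states restricted to sets of size at most $h$. It finds a largest independent subset of $X$ with at most $h$ vertices in each bag.

Let $I$ be a maximum independent subset of $X$. Color its vertices in order of increasing depth of their tops, giving different colors to vertices that share a bag. Every earlier vertex that shares a bag with $v$ lies in the top bag of $v$. So $\lfloor m\rfloor$ colors suffice. The $h$ largest color classes form a solution considered by the dynamic program.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}

For bounded $r$, the exact dynamic program suffices. For large $r$, put
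\[
R=r/5,\qquad\lambda=\sqrt{\log R},\qquad\rho=R/2^\lambda,\qquad\theta=w/R,\qquad h=\lceil\rho\theta/R\rceil .
\]

\paragraph{Step 1: A test for sets without a large solution.}
Given $X\subseteq V$, run Theorem~\ref{thm:graph} with ratio $\rho$ on every graph $G[X\cap B_z]$. Also run Lemma~\ref{lem:dp} on $X$ with parameter $h$. Let $J(X)$ be the largest set found. We have $\sqrt{\log\rho}\ge\lambda-1$ and $h=\lceil w/(R2^\lambda)\rceil$. So computing $J(X)$ takes time $O^*(2^{\tO(1+w/(R2^\lambda))})$, which is the bound in the theorem.

If $|J(X)|<\theta$, then $\alpha(G[X\cap B_z])<\rho\theta$ for every $z$. Lemma~\ref{lem:dp} with $m=\rho\theta$ then shows that
\begin{equation}\label{eq:test}
|J(X)|<\theta\quad\Longrightarrow\quad\alpha(G[X])\le R\,|J(X)|<w .
\end{equation}

\paragraph{Step 2: Cutting off subtrees.}
The algorithm calls this test polynomially many times.
\begin{framed}
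\noindent$\mathtt{TW}(G,r)$
\begin{enumerate}
\item Let $X=V$ and $I=\emptyset$.
\item While some node $z$ has $|J(X\cap V_z)|\ge\theta$, take a deepest such node. Add $J(X\cap V_z)$ to $I$, and remove $V_z\cup B_z$ from $X$.
\item If $I=\emptyset$, return $J(V)$. Otherwise return $I$.
\end{enumerate}
\end{framed}
The set $I$ is independent, because each round removes all neighbors of the vertices it adds. If there is no round, \eqref{eq:test} at the root shows that $J(V)$ is an $R$-approximation.

Suppose there are $N\ge1$ rounds. In a round, \eqref{eq:test} applies to each child of $z$. So the set removed from $X$ has independence number at most $2w+1+w\le4w$. By \eqref{eq:test} at the root, the final $X$ has independence number below $w$. Hence $\alpha(G)\le5wN$, while $|I|\ge\theta N=5wN/r$. \qed

\subsection{Proof of Theorem~\ref{thm:twconst}}

By~\cite{IPZ01}, the hypothesis implies that for every $\gamma'>0$, \MIS{} and \VC{} can be solved exactly on $q$-vertex graphs in time $O(2^{\gamma'q})$. We also need a standard separator lemma, in the spirit of~\cite{LT80}.

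\begin{lemma}\label{lem:cut}
Let $X\subseteq V$ and $q\ge1$. In polynomial time one can find a set $D$ with $|D|\le w|X|/q$, and a partition of $X\setminus D$ into parts of size at most $q$, such that no bag meets two parts.
\end{lemma}
\begin{proof}
Repeatedly select a deepest node $z$ for which $V_z$ contains more than $q$ uncounted vertices of $X$, and count those vertices. At most $|X|/q$ nodes are selected. Let $D$ be the union of their bags.

Delete the selected nodes from the tree. The bags containing a vertex outside $D$ lie in a single component, and these components define the parts. Consider a component whose highest node is a child of a selected node $z$. Its vertices were uncounted when $z$ was selected, so there are at most $q$ of them by the choice of $z$. For the component of the root, the same bound holds because the process stopped.
\end{proof}

Assume $\eps<1$. Let $\delta>0$ be a small constant, and put $h=\lceil\delta w\rceil$.

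\paragraph{Step 1: Collecting the dense bags.}
Start with $U=\emptyset$ and visit every node $z$ once. Compute $\alpha(G[B_z\setminus U])$ exactly. If it is at least $h$, record an independent subset of $B_z\setminus U$ of size $h$, and add $B_z$ to $U$.

Afterwards, every bag has independence number less than $h$ outside $U$. So Lemma~\ref{lem:dp} solves $G-U$ exactly in time $O^*(2^{O(\delta\log(1/\delta)w)})$.

\paragraph{Step 2: The set $U$ is small.}
Let $J_1,\dots,J_m$ be the recorded sets. They are disjoint, and $|U|\le mw$. Apply Lemma~\ref{lem:cut} to their union with $q=2w$, so that $|D|\le mh/2$. Each $J_i\setminus D$ lies in a single part, because $J_i$ lies in a bag.

The sets $J_i\setminus D$ of size at least $h/4$ contain at least $mh/4$ vertices in total. They therefore occupy at least $mh/(8w)$ parts. Choose one such set in each occupied part. No edge joins two parts, so the union is independent, and
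\[
\alpha(G)\ \ge\ \frac{mh}{8w}\cdot\frac h4\ \ge\ \frac{\delta^2}{32}\,|U| .
\]

\paragraph{Combining the steps.}
Apply Lemma~\ref{lem:cut} to $U$ with $q=32w/(\eps\delta^2)$. By Step~2, the deleted set has size at most $\eps\,\alpha(G)$. Solving each part exactly gives an independent set of size at least $\alpha(G[U])-\eps\,\alpha(G)$. Return the larger of this set and the solution for $G-U$. Since $\alpha(G)\le\alpha(G[U])+\alpha(G-U)$, the output has size at least $(1-\eps)\alpha(G)/2$. Rescaling $\eps$ gives the ratio $2+\eps$.

For the running time, first choose $\delta$ so small that the dynamic program takes time $O^*(2^{\gamma w})$. Then choose $\gamma'=\gamma\eps\delta^2/32$, so that every exact call takes time $O(2^{\gamma w})$.

For \VC, the reduction of Nemhauser and Trotter~\cite{NT75} lets us pass to an induced subgraph in which every cover contains at least half of the vertices. Apply Lemma~\ref{lem:cut} to all its vertices with $q=2w/\eps$. Then $|D|$ is at most $\eps$ times the optimum. Put $D$ into the cover and solve each part exactly. \qed

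\section{Further Research}

The main question we leave is whether $2^{\Theta(\sqrt{\log r})}$ is the true saving throughout the range of $r$. For hypergraphs, our constant $c_d$ is exponentially small in $d$, and the final sampling step is randomized. We do not know whether either is necessary.

For treewidth, can the factor $2$ in Theorem~\ref{thm:twconst} be replaced by $1$? The loss comes from solving $G[U]$ and $G-U$ separately. Our arguments also rely on counting vertices, and we have no analogue for weighted independent sets.

Finally, we have not addressed two other directions raised in~\cite{BCLNN}: approximation schemes for planar graphs, and approximation parameterized by the solution size.

\begin{thebibliography}{99}
\bibitem{BCLNN} N.~Bansal, P.~Chalermsook, B.~Laekhanukit, D.~Nanongkai, J.~Nederlof. New tools and connections for exponential-time approximation. arXiv:1708.03515, 2017.
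\bibitem{BRS11} B.~Barak, P.~Raghavendra, D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
\bibitem{BHK09} A.~Bj\"orklund, T.~Husfeldt, M.~Koivisto. Set partitioning via inclusion-exclusion. \emph{SIAM J. Comput.} 39(2), 2009.
\bibitem{BEP11} N.~Bourgeois, B.~Escoffier, V.~Th.~Paschos. Approximation of max independent set, min vertex cover and related problems by moderately exponential algorithms. \emph{Discrete Appl. Math.} 159(17), 2011.
\bibitem{CFHKNO} P.~Chalermsook, F.~Fomin, T.~Hamm, T.~Korhonen, J.~Nederlof, L.~Orgo. Polynomial-time approximation of independent set parameterized by treewidth. ESA 2023.
\bibitem{CLN13} P.~Chalermsook, B.~Laekhanukit, D.~Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. FOCS 2013.
\bibitem{CS08} E.~Chlamt\'a\v{c}, G.~Singh. Improved approximation guarantees through higher levels of SDP hierarchies. APPROX 2008.
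\bibitem{CHLN05} A.~Czumaj, M.~Halld\'orsson, A.~Lingas, J.~Nilsson. Approximation algorithms for optimization problems in graphs with superlogarithmic treewidth. \emph{Inf. Process. Lett.} 94(2), 2005.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Hal00} M.~Halld\'orsson. Approximations of weighted independent set and hereditary subset problems. \emph{J. Graph Algorithms Appl.} 4(1), 2000.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{KLM24} Z.~Kelley, S.~Lovett, R.~Meka. Explicit separations between randomized and deterministic for number-on-forehead communication. STOC 2024.
\bibitem{KM23} Z.~Kelley, R.~Meka. Strong bounds for 3-progressions. FOCS 2023.
\bibitem{KP06} S.~Khot, A.~K.~Ponnuswami. Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion. ICALP 2006.
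\bibitem{Las01} J.~B.~Lasserre. An explicit exact SDP relaxation for nonlinear 0-1 programs. IPCO 2001.
\bibitem{LT80} R.~Lipton, R.~Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9(3), 1980.
\bibitem{Lov26} S.~Lovett. Approximating independent sets using additive combinatorics. arXiv:2610.25047, 2026.
\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026. (Describes the SAT algorithms announced by OpenAI and by Anthropic.)
\bibitem{MS65} T.~Motzkin, E.~Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17, 1965.
\bibitem{NT75} G.~Nemhauser, L.~Trotter. Vertex packings: structural properties and algorithms. \emph{Math. Program.} 8, 1975.
\bibitem{RT12} P.~Raghavendra, N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
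\bibitem{Tul09} M.~Tulsiani. CSP gaps and reductions in the Lasserre hierarchy. STOC 2009.
\end{thebibliography}

\end{document}
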